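# On $q$-Painlevé VI and the curve at infinity of its Segre surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known connection formulae for $q$-Painlevé VI describe the solution attached to a fixed generic point of an affine Segre surface, as time tends to $0$ or $\infty$. We extend them in two directions. We determine the asymptotics of the solution at an arbitrary time as the point tends to infinity on the surface, uniformly in the direction of approach. We also obtain convergent logarithmic expansions, with explicit constants, on the conics that were previously excluded. It follows that a pole of the monodromy data always produces an essential singularity of the solution, and we locate the zeros and poles accumulating there. This answers a question of Roffelsen. Finally, we prove that the Kaneko–Ohyama solutions are the only solutions meromorphic on $\mathbb C^*$ whose monodromy data are also meromorphic.

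*Keywords: connection problems, essential singularities, logarithmic asymptotics, Painlevé equations, Segre surfaces.*

## 1. Introduction

Two surfaces parametrise the solutions of the $q$-difference sixth Painlevé equation. One is Sakai's initial value space [15], a rational surface with a cycle of four rational curves removed. The other is the monodromy manifold, a Segre surface with an elliptic curve removed [7, 8]. The Riemann–Hilbert correspondence identifies them analytically. In this paper, we compute this identification near the removed curves.

Fix $0<q<1$ and $\theta_0,\theta_t,\theta_1,\theta_\infty\in\mathbb C$. Put $\kappa_j=q^{\theta_j}$ and $k_j=\kappa_j+\kappa_j^{-1}$. With a bar denoting $t\mapsto qt$, the equation of Jimbo and Sakai [6] is

$$
q\mathrm P_{\mathrm{VI}}:\qquad
f\bar f=\frac{\bar g^2-k_0t\bar g+t^2}{(\bar g-\kappa_\infty/q)(\bar g-\kappa_\infty^{-1})},\qquad
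g\bar g=\frac{f^2-k_ttf+t^2}{q(f^2-k_1f+1)}.
$$

Mano [10] found the leading behaviour of two-parameter families of solutions at $t=0$ and $t=\infty$. Jimbo, Nagoya and Sakai [5] proposed series for their tau functions. Roffelsen [14] solved the nonlinear connection problem for a generic point $\eta$ of the Segre surface, and described the degenerations on its sixteen lines. Desiraju and Roffelsen [1] have since expressed the generic solution through Fredholm determinants.

In these asymptotic results $\eta$ is fixed, and the range of $t$ where the expansions converge depends on it. They do not describe the limit $\eta\to\infty$. This limit matters for solutions on open domains, where $\eta$ is a $q$-periodic function of $t$ that may have poles. In [14, §2.7] it is left open whether the resulting singularities of a particular solution are poles or essential. The expansions also exclude four conics for each critical point, on which logarithmic behaviour was expected [14, Remark 2.16].

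We obtain the following results.

1. Explicit asymptotics of the Riemann–Hilbert map and its inverse, with error estimates, on a full neighbourhood of the curve at infinity (Theorems 2.1 and 2.2). Time need not be small or large.
2. Complete convergent expansions, with connection formulae, on the logarithmic conics (Theorem 2.3).
3. A description of every singularity caused by a pole of the monodromy (Theorem 2.4), which settles the question above (Corollary 2.5).
4. A classification of the meromorphic solutions on $\mathbb C^*$ with meromorphic monodromy (Theorem 2.6).

The first result comes from the linear problem with a large accessory parameter. We solve it by $q$-Bessel functions near $z=0$ and $z=\infty$, and join the two across a long annulus on which the coefficient matrix is close to rank one. Matching local systems goes back to Jimbo [4] and Mano [10], where the small parameter is $t$. The second result combines a Poincaré–Koenigs linearisation with the formulae of [14].

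For the differential equation, logarithmic connection formulae are due to Guzzetti [3], and the Riemann–Hilbert map at infinity is studied in [2, 16].

### 1.1. Overview of the paper

Section 2 gives the set up and states the results. Section 3 analyses the linear problem, and Section 4 inverts the resulting formula. Section 5 treats the logarithmic conics. Section 6 concerns singularities and meromorphic solutions.

### 1.2. Notation

We write $\Lambda=\mathbb Z+\tau\mathbb Z$ with $\tau=-2\pi i/\log q$, $\sigma_3=\operatorname{diag}(1,-1)$ and $\langle\xi\rangle=|\xi|+|\xi|^{-1}$. The function $\theta_q(z)=(z;q)_\infty(q/z;q)_\infty$ obeys

$$\theta_q(qz)=\theta_q(1/z)=-z^{-1}\theta_q(z).\tag{1.1}$$

Several arguments denote a product.

We use the following standard facts about analytic solutions on $\mathbb C^*$ of $F(qz)=b(-z)^{-n}F(z)$. For $n\ge1$ they form a space of dimension $n$, and each nonzero solution has $n$ zeros with product $b$, modulo $q^{\mathbb Z}$. For $n<0$, or for $n=0$ and $b\notin q^{\mathbb Z}$, the only solution is zero.

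## 2. Set up and main results

### 2.1. Set up

As in [14], we assume throughout that

$$2\theta_0,\ 2\theta_t,\ 2\theta_1,\ 2\theta_\infty,\ \theta_0\pm\theta_t\pm\theta_1\pm\theta_\infty\notin\Lambda .$$

We call $t\in\mathbb C^*$ *admissible* if it avoids the $q$-lines $q^{\mathbb Z}\kappa_t^{\pm1}\kappa_1^{\pm1}$ and $q^{\mathbb Z}\kappa_0^{\pm1}\kappa_\infty^{\pm1}$. Put $(x_1,x_2,x_3,x_4)=(\kappa_tt,\,t/\kappa_t,\,\kappa_1,\,1/\kappa_1)$.

The linear problem has coefficient matrix $A(z)=A_0+zA_1+z^2A_2$. Here $A_2=\kappa_\infty^{-\sigma_3}$, the eigenvalues of $A_0$ are $\kappa_0^{\pm1}t$, and $\det A=\prod_l(z-x_l)$. The variable $f$ is the zero of $A_{12}$, and $g$ is determined by

$$\alpha:=A_{11}(f)=\frac{f^2-k_ttf+t^2}{qg},\qquad \delta:=A_{22}(f)=qg\,(f^2-k_1f+1).\tag{2.1}$$

The accessory parameter $H:=\operatorname{tr}A_1$ satisfies

$$\alpha+\delta=k_\infty f^2+Hf+k_0t.\tag{2.2}$$

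Blow up $\{(f,g)\}=\mathbb P^1\times\mathbb P^1$ at the eight points

$$(0,\kappa_0^{\pm1}t/q),\quad(\kappa_t^{\pm1}t,0),\quad(\kappa_1^{\pm1},\infty),\quad(\infty,\kappa_\infty^{-1}),\quad(\infty,\kappa_\infty/q).$$

The *inaccessible divisor* $D$ is the proper transform of the lines $f=0,\infty$ and $g=0,\infty$. Its complement is the initial value space $\mathcal V_t$. Over $f\ne\infty$, the zero curve of $H$ meets these lines exactly at the first six points, and transversally. So over $f\neq\infty$, $H$ is a morphism to $\mathbb P^1$ with polar set $D$.

Let $\Psi_\infty$ and $\Psi_0$ be analytic and invertible at $\infty$ and $0$ respectively, with

$$\Psi_\infty(qz)=z^{-2}A(z)\Psi_\infty(z)\kappa_\infty^{\sigma_3},\qquad \Psi_0(qz)=t^{-1}A(z)\Psi_0(z)\kappa_0^{-\sigma_3}.$$

The connection matrix $C=\Psi_0^{-1}\Psi_\infty$ is analytic on $\mathbb C^*$. It is defined up to diagonal factors on both sides, and is unchanged by constant conjugations of $A$. With $\nu_{1,2}=\kappa_0^{\pm1}$ and $\mu_{1,2}=\kappa_\infty^{\pm1}$,

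$$C_{ij}(qz)=\frac{\nu_i\mu_jt}{z^2}C_{ij}(z),\qquad \det C(z)=c\prod_{l=1}^4\theta_q(z/x_l),\qquad c=\frac{\det\Psi_\infty(\infty)}{\det\Psi_0(0)}.\tag{2.3}$$

The Tyurin parameter $\rho_l\in\mathbb P^1$ is the ratio of the first column of $C(x_l)$ to the second. We write $\rho_{ij}=\rho_i/\rho_j$.

We record the monodromy by the pair $X=(X^+,X^-)$, where

$$X^+(z,z')=\frac{C_{11}(z)C_{22}(z')}{c},\qquad X^-(z,z')=\frac{C_{12}(z)C_{21}(z')}{c}.$$

These functions do not depend on the diagonal factors. Products of this kind are used in [12, 13]. We let $\|X\|$ be the maximum of $|X^\pm|$ on $q\le|z|,|z'|\le1$.

### 2.2. Summary of earlier results

We use four results from [8, 14], numbered as in the first arXiv version of [14].

**(E1)** ([14, §§2.1–2.3, §4.1].) For admissible $t$, the monodromy gives a biholomorphism from $\mathcal V_t$ onto an affine Segre surface $\mathcal F_t\subset\mathbb C^6$. The ratios $\rho_{ij}$ are analytic maps $\mathcal F_t\to\mathbb P^1$. They are rational in $\eta\in\mathcal F_t$, with coefficients meromorphic in $t$. Time evolution acts by $C\mapsto zC$. Every point of $\mathcal V_t$ with $f\ne\infty$ comes from a matrix $A$.

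**(E2)** ([14, §6.3].) The substitution

$$\hat f=t/f,\qquad \hat g=q^{-3/2}t/g,\qquad(\hat\kappa_0,\hat\kappa_t,\hat\kappa_1,\hat\kappa_\infty)=(q^{-1/2}\kappa_\infty,\ \kappa_1,\ \kappa_t,\ q^{1/2}\kappa_0)$$

is a symmetry, with $\hat C(z)=z^{-\sigma_3/2}\operatorname{adj}(C(qt/z))\,z^{\sigma_3/2}$. Hats always refer to this dual solution.

**(E3)** ([14, Theorems 2.14 and 5.4].) Let $t_m=q^mt_0$, and define $w=q^\sigma$ by

$$\rho_{34}=\frac{\theta_q(w\kappa_1/\kappa_\infty,\ w\kappa_\infty/\kappa_1)}{\theta_q(w\kappa_1\kappa_\infty,\ w/(\kappa_1\kappa_\infty))}.\tag{2.4}$$

Suppose $0<\Re\sigma<\frac12$ and $\sigma\not\equiv\pm\theta_0\pm\theta_t,\ \pm\theta_\infty\pm\theta_1$ modulo $\Lambda$. As $m\to+\infty$, we have $H(t_m)\to-w-w^{-1}$, and $f,g$ are absolutely convergent series in the monomials $t_m^nw^{2lm}$, $n\geq 1$, $|l|\le n$. After rewriting the $q$-gamma functions, the terms with $n=1$ are

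$$
\begin{aligned}
f^{(1)}_m&=t_m\,\frac{a(w)w^{2m}+a(w^{-1})w^{-2m}-2k_t+(w+w^{-1})k_0}{(w-w^{-1})^2},\\
qg^{(1)}_m&=-t_m\,\frac{a(w)w^{2m-1}+a(w^{-1})w^{1-2m}+2k_0-(w+w^{-1})k_t}{(w-w^{-1})^2},
\end{aligned}\tag{2.5}
$$

where

$$a(w)=\frac{(\kappa_t\kappa_0/w-1)(\kappa_t/(\kappa_0w)-1)(\kappa_1\kappa_\infty/w-1)}{\kappa_t\,(\kappa_1\kappa_\infty w-1)}\,\frac{N(w)}{N(w^{-1})},$$

$$N(w)=\frac{(qw^2;q)_\infty^2\left[\theta_q\!\left(\frac{\kappa_1w}{\kappa_\infty},\frac{\kappa_t\kappa_\infty w}{t_0}\right)-\rho_{24}\,\theta_q\!\left(\kappa_1\kappa_\infty w,\frac{\kappa_tw}{\kappa_\infty t_0}\right)\right]}{\prod_{\pm}(q\kappa_t\kappa_0^{\pm1}w,\ q\kappa_1\kappa_\infty^{\pm1}w;q)_\infty}.$$

Near $\rho_{24}=\infty$ we divide $N$ by $\rho_{24}$.

**(E4)** ([14, Theorem 2.36].) Let $\{i,j\}$ be $\{1,2\}$ or $\{3,4\}$. Require that the first column of $C$ vanishes at $x_i$ and the second at $x_j$, or require the same of the rows. This defines eight intersection points of lines, the *Kaneko–Ohyama points*, which depend meromorphically on $t$. When finite, they correspond to the *Kaneko–Ohyama solutions* [11]. These are the solutions with a convergent Laurent series at $t=0$ or $t=\infty$.

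### 2.3. Asymptotics near the curve at infinity

For $u\in\mathbb C^*$ define

$$R_{ij}(z;u)=\theta_q\Big(\frac{uz}{\nu_it},\frac{z}{\mu_ju}\Big),\qquad K=\frac{\kappa_0}{\theta_q(\kappa_0^2,\kappa_\infty^2)},$$

$$\mathcal R(u)=K\big(R_{11}(z;u)R_{22}(z';u),\ R_{12}(z;u)R_{21}(z';u)\big).$$

The matrix $(R_{ij})$ has rank one. Compare the theta-function parametrisation of the curve at infinity in [8]. By (1.1),

$$\mathcal R(q^{-n}u)=(u^2/t)^{2n}q^{-2n^2}\,\mathcal R(u)\qquad(n\in\mathbb Z).\tag{2.6}$$

In this subsection $t$ ranges over the admissible points of any compact subset of $\mathbb C^*$, and all estimates are uniform. The first theorem is proved in Section 3.

**Theorem 2.1.** *Let $|f|\le M$ for a fixed $M$. If $H$ is bounded, then so is $X$. For large $H$, there is $\xi\in\mathbb C^*$ with $\langle\xi\rangle=O(H)$ such that*

$$\delta=t\xi+O\Big(\frac{\langle\xi\rangle}{H}\Big),\quad \alpha=\frac t\xi+O\Big(\frac{\langle\xi\rangle}{H}\Big),\quad Hf=t(\xi+\xi^{-1}-k_0)+O\Big(\frac{\langle\xi\rangle}{H}\Big),\tag{2.7}$$

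*and*

$$\|X-\xi\mathcal R(-H)\|=O\big(|H|^{-1/2}\log|H|\big)\,\|\xi\mathcal R(-H)\|.\tag{2.8}$$

*In particular,*

$$\log\|X\|=\frac{2(\log|H|)^2}{|\log q|}+O(\log|H|).\tag{2.9}$$

Since $f\hat f=t$, this theorem and its dual cover all of $\mathcal V_t$. Thus, at fixed $t$, we have $\|X\|\to\infty$ exactly when $\eta\to\infty$.

The next theorem, proved in Section 4, recovers the solution from large monodromy data.

**Theorem 2.2.** *Let $\|X\|\to\infty$, and let $s\mathcal R(u)$, $q\le|u|\le1$, be a point of the cone $\mathbb C\cdot\mathcal R(\mathbb C^*)$ nearest to $X$. Put*

$$U_j=q^{-j/2}u,\qquad \Xi_j=s\,(t/u^2)^j\,q^{j^2/2},\qquad\varepsilon_j=j^2q^{j/4}.$$

*There is a unique positive integer $j$ with*

$$|t|^{1/2}/|U_j|\le|\Xi_j|<|U_j|/|t|^{1/2}.\tag{2.10}$$

*If $j$ is even, then $H=-U_j(1+O(\varepsilon_j))$ and*

$$
\begin{gathered}
f=-\frac t{U_j}\Big(\Xi_j+\Xi_j^{-1}-k_0+O(\varepsilon_j\langle\Xi_j\rangle)\Big),\\
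\delta=t\,\Xi_j+O(\varepsilon_j\langle\Xi_j\rangle),\qquad\alpha=t\,\Xi_j^{-1}+O(\varepsilon_j\langle\Xi_j\rangle).
\end{gathered}\tag{2.11}
$$

*If $j$ is odd, the same formulae hold for $\hat H,\hat f,\hat\delta,\hat\alpha$, with $\hat k_0$ in place of $k_0$.*

*The conclusions also hold for any $(s,u)$ with $u$ in a fixed compact subset of $\mathbb C^*$ and $X=s\mathcal R(u)+O(|s|^{1-\gamma})$, where $0<\gamma\leq1$ is fixed.*

Through (2.1), $g$ is obtained from $\delta$ when $|\Xi_j|\ge1$ and from $\alpha$ otherwise. These two theorems give leading terms with error bounds, and not complete expansions.

### 2.4. Asymptotics on the logarithmic conics

Formulae (2.5) are singular at $w=\pm1$, that is, at $\sigma\equiv0,\tau/2$. The following theorem, proved in Section 5, covers these values.

**Theorem 2.3.** *Assume $\theta_0\pm\theta_t,\ \theta_\infty\pm\theta_1\notin\frac12\Lambda$. Let $\eta\in\mathcal F_{t_0}$ be any point satisfying (2.4) with $w=w_0\in\{1,-1\}$. Then $a(w)$ is analytic at $w_0$. Put*

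$$\beta=k_t-w_0k_0,\qquad \ell=\frac{w_0\,a'(w_0)}{2\beta}.$$

*For large $m$, the solution is given by absolutely convergent series*

$$f(t_m)=\sum_{n\ge1}P_n(m+\ell)\,t_m^n,\qquad qg(t_m)=\sum_{n\ge1}Q_n(m+\ell)\,t_m^n .$$

*The polynomials $P_n,Q_n$ have degree at most $2n$ and are independent of $\eta$ and $t_0$. The first are*

$$P_1(y)=\beta y^2+\frac{4-k_0^2}{4\beta},\qquad Q_1(y)=-w_0\Big(\beta\big(y-\tfrac12\big)^2+\frac{4-k_t^2}{4\beta}\Big).$$

The symmetry (E2) sends $\sigma$ to $\frac12-\sigma$, so the theorem applied to the dual solution covers $\sigma\equiv\frac12,\frac{1+\tau}2$. The symmetry of [14, §6.2], which inverts $t$ and exchanges $\theta_t$ with $\theta_1$, gives the four cases at $t=\infty$. Hence, for generic parameters, Theorem 2.3 and [14, §§2.4–2.5] together solve the connection problem at every point off the sixteen lines. The lines are the subject of [14, §2.6].

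### 2.5. Poles of the monodromy

We now let $t$ vary in an open set. The results of this subsection and the next are proved in Section 6.

**Theorem 2.4.** *Let a solution $(f,g)$ be meromorphic on a punctured disc about $t_*\in\mathbb C^*$, and let $X(t)$ have a pole of order $p\geq1$ at $t_*$. Then*

$$(t/t_*-1)^pX(t)\longrightarrow s_*\mathcal R(u_*)\big|_{t=t_*}\qquad(t\to t_*)$$

*for some $s_*,u_*\in\mathbb C^*$, and $t_*$ is an essential singularity of both $f$ and $g$. Near $t_*$, the zeros and poles of $f$ are simple. There are exactly $2p$ of them for each large $j$, one for each sign and each $p$-th root in*

$$\Big(\frac t{t_*}-1\Big)^p=s_*\Big(\frac{t_*}{u_*^2}\Big)^jq^{j^2/2}\,\big(1+O(\varepsilon_j)\big)\times\begin{cases}\kappa_0^{\pm1}&\text{zeros, $j$ even},\\ (q^{-1/2}\kappa_\infty)^{\pm1}&\text{poles, $j$ odd}.\end{cases}\tag{2.12}$$

Theorem 2.38 of [14] concerns the solution for which the first row of $C$ vanishes at $x_1$ and the second at $x_3$. If $\Re(\theta_0-\theta_t)<\frac12$ and $\Re(-\theta_0-\theta_1)<\frac12$, it is meromorphic on $\mathbb C^*$ off the $q$-line through $t_*=\kappa_0^2\kappa_1/\kappa_t$. (The statement there prints the reciprocal $q$-line. The poles of its coefficient $E_0(t)$ lie on the one given here.)

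**Corollary 2.5.** *Every point of $q^{\mathbb Z}t_*$ is an essential singularity of this solution and a limit of poles of $f$. At $t_*$, formula (2.12) holds with $p=1$, $t_*/u_*^2=\kappa_t\kappa_1$ and*

$$s_*=-\frac{\kappa_\infty^2}{\kappa_0\,(q;q)_\infty^2}\ \theta_q\Big(\kappa_0^2,\ \frac{\kappa_t}{\kappa_0\kappa_1\kappa_\infty},\ \frac{\kappa_0\kappa_1}{\kappa_t\kappa_\infty}\Big).$$

### 2.6. Meromorphic solutions

A meromorphic solution, with $f,g\not\equiv0$, lifts to a holomorphic section of the family of blown-up surfaces. This section may meet $D$.

**Theorem 2.6.** *Let $(f,g)$ be a solution meromorphic on $\mathbb C^*$. Then $X(t)$ has an essential singularity wherever the solution meets $D$, and is holomorphic elsewhere. Moreover, the following are equivalent.*

1. *The solution never meets $D$.*
2. *Its monodromy coordinates $\eta(t)$ are meromorphic on $\mathbb C^*$, and hence elliptic.*
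3. *It is one of the at most eight Kaneko–Ohyama solutions.*

For $q$-Painlevé IV, Joshi and Roffelsen [9] observed that at such singular times the monodromy either has an essential singularity or reaches the removed curve. For $q\mathrm P_{\mathrm{VI}}$, the theorem shows that the first alternative always holds.

## 3. The linear problem for large accessory parameter

In this section $|f|\le M$ and $t$ lies in a compact subset of $\mathbb C^*$. No estimate uses admissibility. Write $\det A=z^4-e_1z^3+e_2z^2-e_3z+t^2$ and

$$B_\mu(\zeta)=\begin{pmatrix}\mu+\mu^{-1}+\zeta&1\\-1&0\end{pmatrix}.$$

### 3.1. A normal form

**Lemma 3.1.** *The diagonal entries of $A_0$ and $A_1$ are $O(1+|H|)$. If $H$ is bounded, then so is $X$.*

*Proof.* The diagonal entries of $A_1$ have sum $H$ and satisfy $\kappa_\infty(A_1)_{11}+\kappa_\infty^{-1}(A_1)_{22}=-e_1$. This gives their bound. By (2.2) and $\alpha\delta=\det A(f)$, also $\alpha,\delta=O(1+|H|)$. Evaluating $A$ at $f$ then bounds the diagonal of $A_0$.

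If $H$ is bounded, conjugate diagonally so that $A_{12}=z-f$. Then $A_{21}=(A_{11}A_{22}-\det A)/(z-f)$ has bounded coefficients, so $(A,t)$ stays in a compact set. Since $\kappa_0^2,\kappa_\infty^2\notin q^{\mathbb Z}$, the power series for $\Psi_\infty$ and $\Psi_0^{-1}$ can locally be chosen analytic in $(A,t)$. Hence $X$ is analytic in $(A,t)$, and so it is bounded. ∎

**Lemma 3.2.** *For large $H$, a constant conjugation brings $A$ to a form in which $A_1$ is diagonal and*

$$A_2=B_{\kappa_\infty}(0)+O(H^{-1}),\quad A_1=\operatorname{diag}(H,0)+O(1),\quad S^{-1}A_0S=tB_{\kappa_0}(0)+O(H^{-1}),$$

*where $S=\operatorname{diag}(1,\lambda)$ and $\lambda^{\pm1}=O(H)$. The number $\xi=\kappa_\infty\lambda$ satisfies (2.7).*

*Proof.* By Lemma 3.1,

$$\det A_1=e_2-\kappa_\infty(A_0)_{11}-\kappa_\infty^{-1}(A_0)_{22}=O(H).$$

So $A_1$ has eigenvalues $h=H+O(1)$ and $h'=O(1)$. Diagonalise it, and write $A_n=\begin{pmatrix}a_n&b_n\\c_n&d_n\end{pmatrix}$ for $n=0,2$.

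The coefficients of $z^3$ and $z$ in $\det A$ give $hd_n+h'a_n=O(1)$. As the traces $a_n+d_n$ are bounded, $d_n=O(H^{-1})$. Therefore $b_2c_2=-1+O(H^{-1})$ and $b_0c_0=-t^2+O(H^{-1})$.

Make $c_2=-1$ by a diagonal conjugation, and set $\lambda=-c_0/t$. This gives the stated form. The coefficient of $z^2$ gives

$$b_0+t\lambda b_2=e_2-hh'-a_0d_2-a_2d_0=O(H),$$

and so $\lambda^{\pm1}=O(H)$.

In this basis, the eigenvector of $A_2$ with eigenvalue $\kappa_\infty$ is $(\kappa',-1)^T$, where $\kappa'=\kappa_\infty-d_2$. By the definition of $f$, it is an eigenvector of $A(f)$ with eigenvalue $\delta$. Its annihilator $(1,\kappa')$ is a left eigenvector of $A(f)$ with eigenvalue $\alpha$. Thus

$$\delta=\kappa'(t\lambda+f^2)+d,\qquad\alpha=(b_0+b_2f^2)/\kappa'+d,$$

where $d=d_0+h'f+d_2f^2=O(|f|+|H|^{-1})$. Substitution in (2.2) yields

$$f\,(H+O(1))=t(\xi+\xi^{-1}-k_0)+O(\langle\xi\rangle/H).$$

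Hence $f=O(\langle\xi\rangle/H)$, and (2.7) follows. ∎

### 3.2. The $q$-Bessel model

**Lemma 3.3.** *Fix $\mu$ with $\mu^2\notin q^{\mathbb Z}$. Let $E(\zeta)=E_0+\zeta E_1+\zeta^2E_2$ with $E_n=O(\varepsilon)$, and suppose that $B_\mu(0)+E_0$ has eigenvalues $\mu^{\pm1}$. For small $\varepsilon$, the system*

$$\varphi(\zeta/q)=\mu\,(B_\mu(\zeta)+E(\zeta))\,\varphi(\zeta)$$

*has an entire solution with $\varphi(0)=(1,-\mu)^T+O(\varepsilon)$. For $|\zeta|\asymp\varepsilon^{-1/2}$, it satisfies*

$$\varphi(\zeta)=\frac{\theta_q(-q\mu\zeta)}{(q\mu^2;q)_\infty}\binom10+O(\varepsilon^{1/2})\,\theta_q(-q|\mu\zeta|).$$

*Proof.* For $E=0$ a solution is $\varphi^0=(J(\zeta),-\mu J(q\zeta))^T$, where $J$ is the Hahn–Exton series

$$J(\zeta)=\sum_{n\ge0}\frac{q^{n(n+1)/2}(\mu\zeta)^n}{(q,q\mu^2;q)_n}.$$

Put $W(\zeta)=\theta_q(-q|\mu\zeta|)>0$, so that $W(\zeta/q)=|\mu\zeta|W(\zeta)$. The factor $1/(q,q\mu^2;q)_n$, read as $0$ for $n<0$, differs from its limit by $O(q^n)$ for all $n\in\mathbb Z$. Jacobi's triple product therefore gives

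$$\varphi^0(\zeta)=\frac{\theta_q(-q\mu\zeta)}{(q\mu^2;q)_\infty}\binom10+O\Big(\frac{W(\zeta)}{|\zeta|}\Big)\qquad(|\zeta|\ge q).\tag{3.1}$$

For general $E$, let $\varphi_0$ be the eigenvector of $B_\mu(0)+E_0$ with eigenvalue $\mu^{-1}$ and first entry $1$. The other Taylor coefficients are determined by

$$\big(q^{-n}-\mu B_\mu(0)-\mu E_0\big)\varphi_n=\mu(\operatorname{diag}(1,0)+E_1)\varphi_{n-1}+\mu E_2\varphi_{n-2}.$$

For $n\geq1$, the matrix on the left has inverse $O(q^n)$, uniformly for small $E$. So $\varphi$ is entire and depends analytically on $(E,\varphi_0)$. In particular $\varphi-\varphi^0=O(\varepsilon)$ on $|\zeta|\le1$.

For $|\zeta|\ge q$, the function $r=\|\varphi-\varphi^0\|/W$ satisfies

$$r(\zeta/q)\le\big(1+O(|\zeta|^{-1}+\varepsilon|\zeta|)\big)\,r(\zeta)+O(\varepsilon|\zeta|).$$

Along a $q$-line within $q\le|\zeta|\le\varepsilon^{-1}$, the prefactors have bounded product. Hence $r=O(\varepsilon|\zeta|)$ there. Together with (3.1), this proves the lemma. ∎

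### 3.3. Matching

*Proof of Theorem 2.1.* It remains to prove (2.8), since (2.9) then follows from (2.6). We use the form of Lemma 3.2 and put $\varepsilon=1/|H|$.

*Near $z=\infty$.* Set $\zeta=H/z$. Since $A_0=O(H)$, we have $z^{-2}A(z)=B_{\kappa_\infty}(\zeta)+E(\zeta)$ with $E$ as in Lemma 3.3. Taking $\mu=\mu_j$ gives the columns $\psi^\infty_j(z)=\varphi(H/z)$ of $\Psi_\infty$.

*Near $z=0$.* Set $\omega=Hz/t$. Since $S^{-1}A_2S=O(H)$, we have $t^{-1}S^{-1}A(z)S=B_{\kappa_0}(\omega)+E(\omega)$, with another such $E$. The rows $\psi_i^0$ of $\Psi_0^{-1}S$ must satisfy

$$\psi^0_i(z)=\nu_i^{-1}\psi_i^0(qz)\,(B_{\kappa_0}+E)(\omega).$$

As $\sigma_3B_\mu^T\sigma_3=B_\mu$, we may take $\psi_i^0(z)=\varphi(\omega/q)^T\sigma_3$, with $\mu=\nu_i^{-1}$ and perturbation $\sigma_3E^T\sigma_3$. The initial values $\varphi(0)$ give

$$c=\lambda^{-1}(\kappa_0-\kappa_0^{-1})(\kappa_\infty-\kappa_\infty^{-1})\,(1+O(\varepsilon)).\tag{3.2}$$

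*The intermediate annulus.* Fix $q\le|z|\le1$, put $z_l=q^lz$, and choose $n$ with $q^{-n}\asymp|H|^{1/2}$. For $|l|\le n$ put $x=(l+n)/(2n)$ and $S_l=\operatorname{diag}(1,\lambda^x)$, using the principal logarithm of $\lambda$. Then $S_{-n}=I$, $S_n=S$, $|z_l|\asymp|H|^{1/2-x}$, and $\lambda^{\pm1/(2n)}$ is bounded. Consider

$$M_l=\frac{S_{l+1}^{-1}A(z_l)S_l}{Hz_l}\qquad(-n\le l<n).$$

Its diagonal is $(1,0)+O(\varepsilon^{1/2})$. Its off-diagonal entries are bounded by a constant times

$$\frac{(|z_l|^2+|\lambda|^{\mp1})\,|\lambda|^{\pm x}}{|Hz_l|}\asymp\varepsilon^{1/2}\Big(\big|\lambda^{\pm1}/H\big|^{x}+\big|\lambda^{\mp1}/H\big|^{1-x}\Big)=O(\varepsilon^{1/2}).$$

Since $n=O(\log|H|)$, it follows that

$$M_{n-1}\cdots M_{-n}=\operatorname{diag}(1,0)+O(\varepsilon^{1/2}\log|H|).$$

*The connection matrix.* Iterating the equations for $\Psi_0$ and $\Psi_\infty$ gives the exact formula

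$$C_{ij}(z)=\prod_{l=0}^{n-1}\frac{Hz_l}{\nu_it}\ \prod_{l=-n}^{-1}\frac{\mu_jH}{z_l}\ \cdot\ \psi_i^0(z_n)\,M_{n-1}\cdots M_{-n}\,\psi_j^\infty(z_{-n}).$$

Lemma 3.3 applies at $z_n$ and $z_{-n}$. By (1.1), the scalar products move both theta functions, and their majorants, back to $z$. Thus

$$C_{ij}(z)=\frac{R_{ij}(z;-H)}{(q\nu_i^{-2},q\mu_j^2;q)_\infty}+O(\varepsilon^{1/2}\log|H|)\ \theta_q\Big(-\Big|\frac{Hz}{\nu_it}\Big|,-\Big|\frac z{\mu_jH}\Big|\Big).$$

Under $H\mapsto H/q$, both $|R_{ij}|$ and the majorant are multiplied by $|\mu_jH^2/(q\nu_it)|$. The ratio of their maxima over $q\le|z|\le1$ is therefore continuous and $q$-periodic in $H$, and hence bounded.

Now form $X^\pm$, using (3.2), $\xi=\kappa_\infty\lambda$ and

$$(\kappa-\kappa^{-1})(q\kappa^2,q\kappa^{-2};q)_\infty=-\theta_q(\kappa^2)/\kappa .$$

This gives (2.8). ∎

## 4. Recovering the solution

We first transfer Theorem 2.1 to the region where $\hat f$ is bounded. By (E2), $\hat c=c$ and $X=\iota\hat X$, where

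$$(\iota\hat X)^+(z,z')=\hat X^+(qt/z',qt/z),\qquad(\iota\hat X)^-(z,z')=\frac{z'}z\,\hat X^-(qt/z,qt/z').$$

The map $\iota$ is an isomorphism of finite-dimensional spaces, depending continuously on $t$. For $u=q^{1/2}\hat u$, identity (1.1) gives $\hat K=q^{1/2}\kappa_0K/\kappa_\infty$ and

$$\hat R_{11}(qt/z;\hat u)=R_{22}(z;u),\qquad\hat R_{22}(qt/z;\hat u)=\frac{\kappa_\infty u^2}{q\kappa_0t}R_{11}(z;u),$$

$$\hat R_{12}(qt/z;\hat u)=-\frac{uz}{q\kappa_0t}R_{12}(z;u),\qquad\hat R_{21}(qt/z;\hat u)=-\frac{\kappa_\infty u}zR_{21}(z;u).$$

Consequently

$$\iota\hat{\mathcal R}(\hat u)=q^{1/2}t^{-1}\hat u^2\,\mathcal R(q^{1/2}\hat u).\tag{4.1}$$

**Lemma 4.1.** *For every $t\in\mathbb C^*$, the map $u\mapsto[\mathcal R(u)]$ embeds $\mathbb C^*/q^{\mathbb Z}$ in projective space.*

*Proof.* The point $[\mathcal R(u)]$ determines the zero divisors of $R_{11}$ and $R_{12}$ holomorphically. These define the quotient maps of $\mathbb C^*/q^{\mathbb Z}$ by the involutions $u\mapsto\kappa_0\kappa_\infty^{\mp1}t/u$. The two involutions agree nowhere, because $\kappa_\infty^2\notin q^{\mathbb Z}$. So the pair of quotient maps is an injective immersion. ∎

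*Proof of Theorem 2.2.* Put $r_i=|\Xi_iU_i|/|t|^{1/2}$. Then $r_{i+1}/r_i=|t|/|U_i|^2$, and (2.10) reads $r_{j+1}<1\le r_j$. The sequence $\log r_i$ is concave, is large at $i=0$, and tends to $-\infty$. So $j$ exists and is unique.

Suppose first that $|f|\le M$. Then $H\to\infty$ by Theorem 2.1. Put $\varepsilon=|H|^{-1/2}\log|H|$. We have $\|X-s\mathcal R(u)\|=O(\varepsilon)\|X\|$. This follows from (2.8) for a nearest point, and from (2.9) under the alternative hypothesis.

By Lemma 4.1 and compactness, $-H=q^{-n}v$ with $n\in\mathbb Z$ and $v=u(1+O(\varepsilon))$. Equations (2.6) and (2.8) then give

$$s=\xi\,(u^2/t)^{2n}q^{-2n^2}\,(1+O(n\varepsilon)).$$

So, for the even index $i=2n$,

$$-H=U_i(1+O(\varepsilon_i)),\qquad\xi=\Xi_i(1+O(\varepsilon_i)).\tag{4.2}$$

By (2.7), formulae (2.11) hold with index $i$.

If instead $|\hat f|\le M$, the same argument and (4.1) give $-q^{1/2}\hat H=q^{-n}v$ and

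$$s=\hat\xi\,(u^2/t)^{2n+1}q^{-(2n+1)^2/2}\,(1+O(\varepsilon_{2n+1})).$$

This is (4.2) for $(\hat H,\hat\xi)$, with the odd index $i=2n+1$.

In either case $\langle\Xi_i\rangle=O(U_i)$. Thus $r_i$ is bounded below and $r_{i+1}$ is bounded above. Since $i\to\infty$, this gives $r_{i-1}>1>r_{i+2}$, and so $|i-j|\le1$.

Take $M^2\ge\max|t|$, so that one of the two cases applies. If $i=j$, we are done. Otherwise $r_i<1$ or $r_{i+1}\ge1$, so $\langle\Xi_i\rangle\asymp|U_i|$. By (2.11) with index $i$, the bounded variable, $f$ or $\hat f$, is then also bounded away from zero. So the other case applies too, with a larger fixed $M$. It gives an index within distance $1$ of $j$ and of the same parity as $j$, which must be $j$. ∎

## 5. Logarithmic asymptotics

### 5.1. Linearisation of the time evolution

Put $G=qg$. Equations (2.1) and (2.2) say that

$$\mathcal Q:=G^2(f^2-k_1f+1)-G(k_\infty f^2+Hf+k_0t)+f^2-k_ttf+t^2=0.$$

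For fixed $t\neq0$ and small $f,G$, this surface in the variables $(H,f,G)$ is an open part of $\mathcal V_t$. Set

$$y=\frac{k_\infty f^2+Hf+k_0t}{f^2-k_1f+1}-G,\qquad f'=\frac{k_1y^2+Hy+k_tt}{y^2-k_\infty y+1}-f,$$

and define a map $T$ by

$$
\begin{gathered}
\bar f=qf'\,\frac{y-\kappa_\infty}{qy-\kappa_\infty},\qquad\bar G=qy,\qquad\bar t=qt,\\
\bar H=H+(q-1)\big[f'(y-\kappa_\infty)+f(y-\kappa_\infty^{-1})-k_1y\big].
\end{gathered}
$$

The replacement $G\mapsto y$ preserves $\mathcal Q$, and substitution gives

$$\mathcal Q\circ T=q^2\big[y^2-k_0ty+t^2-ff'(y^2-k_\infty y+1)\big]=q^2\mathcal Q.\tag{5.1}$$

On $\mathcal Q=0$, the formula for the product of the roots of a quadratic shows that $T$ is the $q\mathrm P_{\mathrm{VI}}$ evolution, with $y=\bar g$.

Write $v=(f,G,t)$. The map $T$ is analytic near $v=0$, with $\bar H=H+O(|v|)$ and $\bar v=L(H)v+O(|v|^2)$. Here

$$L(H)v=q\,(Hy_1+k_tt-f,\ y_1,\ t),\qquad y_1=Hf+k_0t-G.$$

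For $H=-w-w^{-1}$, the eigenvalues of $L(H)$ are $q$ and $qw^{\pm2}$.

**Lemma 5.1.** *Near $(H,v)=(-2w_0,0)$ there is a biholomorphism $\Phi(h,V)=(h+O(|V|),\,V+O(|V|^2))$ with $T\circ\Phi(h,V)=\Phi(h,L(h)V)$.*

*Proof.* All eigenvalues of $L(-2w_0)$ equal $q$. So we can choose a norm and a neighbourhood on which $\|L\|\le q^{3/4}$, $\|L^{-1}\|\le q^{-5/4}$ and $|\bar v|\le q^{3/4}|v|$.

An orbit $(H_m,v_m)$ starting close enough stays in this neighbourhood, and $H_m$ has a limit $h$ with $H_m-h=O(|v_m|)$. Hence

$$v_{m+1}-L(h)v_m=O(q^{3m/2}|v_0|^2).$$

Therefore $V=\lim L(h)^{-m}v_m$ exists uniformly, and $V=v_0+O(|v_0|^2)$. The map $(H_0,v_0)\mapsto(h,V)$ is analytic and locally invertible, and $\Phi$ is its inverse. ∎

### 5.2. The connection formula

*Proof of Theorem 2.3.* We first show that $N(w_0)\neq0$. By the parameter assumptions, its Pochhammer factors are nonzero. Put

$$\rho(z)=\frac{\theta_q(zw_0/\kappa_\infty)}{\theta_q(zw_0\kappa_\infty)}.$$

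The values $\rho(x_3),\rho(x_4)$ are finite and nonzero. By (2.4), we can scale the columns of $C$ so that $\rho_l=\rho(x_l)$ for $l=3,4$.

If $N(w_0)=0$, then (1.1) gives $\rho_2=\rho(x_2)$ as well. In that case

$$F_i(z)=C_{i1}(z)\,\theta_q(zw_0\kappa_\infty)-C_{i2}(z)\,\theta_q(zw_0/\kappa_\infty)$$

vanishes at $x_2,x_3,x_4$. If $F_i\not\equiv0$, it has exactly three zeros, with product $\nu_it_0w_0$ modulo $q^{\mathbb Z}$. Since $x_2x_3x_4=t_0/\kappa_t$, this contradicts $\theta_0\pm\theta_t\notin\frac12\Lambda$. So $F_1\equiv F_2\equiv0$, and then $\det C\equiv0$, which is impossible.

Thus $a$ is jointly analytic in $w$ and $\rho_{24}$ near the given values, and $a(w_0)=\beta\ne0$. Put $w=w_0e^x$ and write $a(w)=\beta\exp(2\ell x+\ell_2x^2+O(x^3))$. The identity

$$a(w)a(w^{-1})=(w-w^{-1})^2+k_t^2+k_0^2-(w+w^{-1})k_0k_t$$

gives $2\beta^2\ell_2=4-w_0k_0k_t$. Expanding (2.5) to second order in $x$, we find that $v_m^{(1)}=(f_m^{(1)},qg_m^{(1)},t_m)$ extends continuously to $x=0$, with value

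$$t_m\big(P_1(m+\ell),\ Q_1(m+\ell),\ 1\big).\tag{5.2}$$

Since $\rho_{34}$ is an open map, $\eta$ is a limit of points $\eta'$ to which (E3) applies. For $\eta'$ near $\eta$, the orbit eventually lies in the range of $\Phi$. It equals $\Phi(h,V_m)$ with $h=-w-w^{-1}$ and $V_{m+1}=L(h)V_m$.

Both $V_m$ and $v_m^{(1)}$ differ from $(f,qg,t)(t_m)$ by $O(q^{3m/2})$. Both are combinations of $q^m$ and $(qw^{\pm2})^m$, and these bases have modulus greater than $q^{3/2}$. Hence $V_m=v_m^{(1)}$.

As $v_0^{(1)}$ stays bounded when $\eta'\to\eta$, the points $\Phi(h,v_m^{(1)})$ are defined for all $m\ge m_0$, with $m_0$ independent of $\eta'$. They form an orbit of $T$ that agrees with the solution for large $m$. By (5.1), this orbit lies on $\mathcal Q=0$. The time evolution is injective, so the agreement holds for all $m\ge m_0$.

Now let $\eta'\to\eta$ at fixed $m\ge m_0$. By (E1), the solution attached to $\eta$ is $\Phi(-2w_0,\cdot)$ evaluated at (5.2). The homogeneous terms of the Taylor series of $\Phi(-2w_0,\cdot)$ give $P_n$ and $Q_n$. The series converge absolutely for large $m$, because (5.2) tends to zero. ∎

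## 6. Singularities and meromorphic solutions

### 6.1. Essential singularities

*Proof of Theorem 2.4.* By (2.8) and (4.1), the distance from $X/\|X\|$ to the cone tends to zero as $t\to t_*$. So the leading coefficient of $X$ has the stated form.

Theorem 2.2 now applies with $u=u_*$, $s=s_*(t/t_*-1)^{-p}$ and $\gamma=1/p$. The regions (2.10) partition a punctured neighbourhood of $t_*$. On the $j$-th region, $(t/t_*)^j=1+O(\varepsilon_j)$.

Let $j$ be even. By (2.11), $f$ has no pole in this region, and it can vanish only where $\Xi_j=\kappa_0^{\pm1}(1+O(\varepsilon_j))$. The equation $\Xi_j+\Xi_j^{-1}=k_0$ has $2p$ simple roots in the region. Near each root, $\Xi_j$ is a local coordinate. Rouché's theorem, on a small disc of fixed radius in this coordinate, gives exactly one simple zero of $f$ there.

For odd $j$, the same argument applies to $\hat f=t/f$, with $\hat\kappa_0$ in place of $\kappa_0$. This proves (2.12), and so $t_*$ is an essential singularity of $f$.

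At the zeros of $f$ we have $qg=\delta$. Along the two families of zeros, this tends to the distinct values $t_*\kappa_0^{\pm1}$. So $g$ is not meromorphic at $t_*$ either. ∎

*Proof of Corollary 2.5.* Put $u_1=\kappa_0/\kappa_t$ and $u_2=t/(\kappa_0\kappa_1)$, so that $u_1/u_2=t_*/t$. The vanishing conditions and (2.3) force $C_{ij}=\gamma_{ij}R_{ij}(z;u_i)$, with $\gamma_{ij}$ independent of $z$. After cancelling $\theta_q(z/x_1,z/x_3)$, the determinant condition reads

$$\gamma_{11}\gamma_{22}\,\theta_q\Big(\frac z{\kappa_\infty u_1},\frac{\kappa_\infty z}{u_2}\Big)-\gamma_{12}\gamma_{21}\,\theta_q\Big(\frac{\kappa_\infty z}{u_1},\frac z{\kappa_\infty u_2}\Big)=c\,\theta_q\Big(\frac z{x_2},\frac z{x_4}\Big).$$

Setting $z=u_1/\kappa_\infty$ gives

$$\frac{\gamma_{11}\gamma_{22}}c=\frac{\theta_q\big(u_1/(\kappa_\infty x_2),\ u_1/(\kappa_\infty x_4)\big)}{\theta_q(\kappa_\infty^{-2},\ t_*/t)}.$$

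Setting $z=\kappa_\infty u_1$ gives $-\gamma_{12}\gamma_{21}/c$ by the same formula, with $\kappa_\infty$ inverted.

By the standing assumptions, the numerators do not vanish on $q^{\mathbb Z}t_*$. So $X$ has simple poles there, and Theorem 2.4 applies. At $t_*$ we have $u_*=u_1=u_2$ and $\theta_q(t_*/t)\sim(q;q)_\infty^2\,(t/t_*-1)$. This gives the value of $s_*$. ∎

### 6.2. Classification

*Proof of Theorem 2.6.* Near any $t_*\in\mathbb C^*$, one of $f,\hat f$ is bounded. By (E2), we may assume that it is $f$. If the solution is off $D$ at $t_*$, then $H$ is bounded, and $X$ extends holomorphically by Lemma 3.1. If it is on $D$, then $H$ has a pole. By (2.9), $X$ then grows faster than every power of $|t-t_*|^{-1}$. This proves the first assertion.

**(3) ⇒ (2).** This is part of (E4).

**(2) ⇒ (1).** By (E1), the Tyurin parameters can be chosen meromorphic in $t$. Each row of $C$ lies in a four-dimensional space of pairs of theta functions. It satisfies the four linear conditions given by $\rho_1,\dots,\rho_4$, whose coefficients are meromorphic in $t$.

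These conditions determine the row up to a scalar. Indeed, if $r$ satisfies them, then $rC^{-1}$ is analytic on $\mathbb C^*$. Its entries have multipliers $1$ and $\kappa_0^{\pm2}$ under $z\mapsto qz$, so one is constant and the other is zero.

Thus $C$ can locally be chosen meromorphic in $t$, and $X$ is meromorphic. The first assertion now gives (1).

**(1) ⇒ (3).** Now $X$ is holomorphic for all $t\in\mathbb C^*$. Under time evolution $C\mapsto zC$, and so $c\mapsto q^2t^2c$ by (2.3). Hence

$$X^\pm(z,z';qt)=\frac{zz'}{q^2t^2}\,X^\pm(z,z';t).\tag{6.1}$$

For admissible $t$, no entry of $C$ vanishes identically. Otherwise some entry would have two of the $x_l$ as its zeros, so that their product would lie in $q^{\mathbb Z}\nu_i\mu_jt$, contrary to our assumptions.

Choose $z'_0$ with $X^+(\cdot,z_0';\cdot)\not\equiv0$. By (6.1), the times at which $X^+(\cdot,z_0';t)\equiv0$ form finitely many $q$-lines, counted with multiplicity. Dividing by the corresponding theta functions of $t$, we obtain a holomorphic function $Y(z,t)$ with $Y(\cdot,t)\not\equiv0$ for every $t$.

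Since $X^+$ has rank at most one as a kernel in $(z,z')$, we have $X^+=Y(z,t)Z(z',t)$ with $Z$ holomorphic. For some integer $n$,

$$Y(z,qt)=\text{const}\cdot z\,t^{-n}\,Y(z,t),\qquad Z(z',qt)=\text{const}\cdot z'\,t^{n-2}\,Z(z',t).$$

Apply the facts of Section 1.2 in the variable $t$, at generic $z$ and $z'$. They give $n\ge1$ and $2-n\ge1$, so $n=1$. It follows that $Y=\theta_q(z/(bt))\,Y_0(z)$ for a constant $b$. By (2.3), $Y_0$ is a multiple of $\theta_q(z/b')$ for another constant $b'$.

The same argument applies to $Z$ and to $X^-$. Hence each entry of $C$ has one zero independent of $t$ and one zero proportional to $t$.

Take $z$ and $y=z/t$ as independent variables. Then $X^\pm(z,z;t)=F_\pm(z)G_\pm(y)$, where $F_\pm$ carries the fixed zeros and $G_\pm$ the moving ones. The determinant condition becomes

$$F_+(z)G_+(y)-F_-(z)G_-(y)=\theta_q(z/\kappa_1,\kappa_1z)\ \theta_q(y/\kappa_t,\kappa_ty).$$

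The right side has rank one as a kernel in $(z,y)$. So either $F_+,F_-$ are proportional or $G_+,G_-$ are. The proportional pair then consists of multiples of the corresponding factor on the right.

Therefore, for $\{i,j\}=\{3,4\}$ or $\{1,2\}$, we have $C_{11}(x_i)=C_{22}(x_j)=0$, together with

$$C_{21}(x_i)=C_{12}(x_j)=0\qquad\text{or}\qquad C_{12}(x_i)=C_{21}(x_j)=0 .$$

The choices do not depend on $t$. In the first case the two columns vanish at $x_i$ and $x_j$ respectively, and in the second case the two rows do. By (E4), $(f,g)$ is a Kaneko–Ohyama solution. ∎
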